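# Mind the dash: Unavoidable sets of vincular patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite set of permutation patterns is unavoidable if every long enough permutation contains one of them. For classical patterns, the Erdős–Szekeres theorem tells which sets are unavoidable. For consecutive patterns, it suffices to inspect a finite graph. We show that no algorithm exists for their common generalization, vincular patterns. For patterns with one block of unbounded length, we locate the boundary exactly: the problem is decidable if at most one letter lies on each side of that block, and undecidable for every other shape. It is also undecidable for classical patterns together with one fixed set of consecutive patterns. Finally, it is decidable for all sets that contain a monotone classical pattern, because an avoidable set of this kind has a periodic avoider.

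## 1 Introduction

**Permutation patterns.** A permutation contains a *classical* pattern if one of its subsequences is ordered like the pattern. It contains a *consecutive* pattern if such a subsequence occupies adjacent positions. The *vincular* patterns of Babson and Steingrímsson [2] include both notions. Dashes cut the pattern into blocks, and adjacency is required only inside each block. For instance, avoiding 2-13 means that no ascent jumps over the value of an earlier entry.

**Unavoidable sets.** A basic question about a set of forbidden patterns is whether infinitely many permutations avoid it. By the Erdős–Szekeres theorem [6], a set of classical patterns is unavoidable exactly when it contains an increasing and a decreasing pattern. Avoiders of consecutive patterns correspond to walks in a finite overlap graph, which also settles finer questions such as well-quasi-ordering [13]. Unavoidable sets of consecutive patterns were studied by Burstein and Kitaev for words [5], and by Li for cyclic permutations [11]. To our knowledge, no criterion was known for general vincular patterns, or even for a mixture of classical and consecutive ones. We have not seen the general question posed explicitly in print.

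**Decision problems.** Brignall, Ruškuc and Vatter [4] showed how to decide whether infinitely many simple permutations avoid a finite set of classical patterns. On the negative side, Garrabrant and Pak [7] encoded two-stack automata in pattern avoidance. They deduced that one cannot decide whether two sets of patterns have the same number of avoiders modulo 2 at every length. Braunfeld [3] proved that joint embedding is undecidable for three-dimensional permutation classes. Marikov [12] recently proved that the analogue of our problem for polyominoes is undecidable.

**Contributions.** The *shape* of a pattern is the list of its block lengths. For a possibly empty list $u$ of positive integers, let $|u|$ be its sum. Our main result classifies the shapes with one block of unbounded length.

**Theorem 1.** *Fix lists $u$ and $v$. For finite sets of patterns whose shapes have the form $(u,k,v)$ with $k\ge1$, unavoidability is decidable if and only if $|u|\le1$ and $|v|\le1$.*

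In particular, one dash is enough for undecidability. Mixing the two known decidable cases is also enough.

**Theorem 2.** *There is a finite set $C$ of consecutive patterns for which the following problem is undecidable: given a finite set $B$ of classical patterns, is $B\cup C$ unavoidable?*

Some classical patterns restore decidability. A permutation is *layered* if it is a direct sum of decreasing permutations, and *colayered* if it is a skew sum of increasing ones. A monotone permutation is both.

**Theorem 3.** *Unavoidability is decidable for finite sets of vincular patterns that contain a layered classical pattern and a colayered classical pattern.*

Every factor of an avoider is an avoider, so patterns cannot force a computation to start in an initial configuration. We therefore reduce from Hooper's immortality problem [8], as Kari did for the domino problem [10]. The main difficulty is that patterns can only forbid. They must force a sequence to retrieve a stored symbol without ever asserting that an entry exists.

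## 2 Vincular patterns

### 2.1 Notations

We identify a finite sequence of distinct elements of a totally ordered set with the permutation that has the same relative order. A *factor* is a subsequence on adjacent positions.

A *pattern* is a permutation cut into nonempty *blocks*. An *occurrence* of it is a subsequence with the same relative order in which every block is a factor. Different blocks may or may not be adjacent. Classical patterns have shape $(1,\dots,1)$, and consecutive patterns have shape $(k)$.

### 2.2 Description of the setting

An *avoider* of a set $F$ of patterns is a permutation with no occurrence of a member of $F$. The set is *avoidable* if it has infinitely many avoiders, and *unavoidable* otherwise.

> **Unavoidability**
> **Input:** A finite set $F$ of vincular patterns.
> **Question:** Is $F$ unavoidable?

Since factors of avoiders are avoiders, $F$ is unavoidable exactly when some length has no avoider. The positive instances are thus recursively enumerable.

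**Example 4.** Let $F=\{123,\ 321,\ 1\text{-}3\text{-}2,\ 2\text{-}3\text{-}1\}$. Alternating permutations avoid the two consecutive patterns, and increasing permutations avoid the two classical ones. Yet $F$ is unavoidable. An avoider of length 4 would be alternating, so it would have a peak, and a peak is an occurrence of one of the classical patterns.

Adding arbitrary letters to patterns lets us normalize their shapes. The proof is in Appendix A.

**Lemma 5 (Padding).** *In each case below, one can compute from $F$ an integer $K$ and a finite set $F'$ of patterns of the stated shape, such that $F'$ is unavoidable if and only if $F$ is.*

1. *$F$ has shapes $(k)$, $(1,k)$, $(k,1)$, $(1,k,1)$ for various $k$, and $F'$ has shape $(1,K,1)$.*
2. *$F$ has shapes $(k)$, $(1,k)$, $(1,1,k)$ for one $k$, and $F'$ has shape $(u,K,v)$, where $u$ consists of at least two 1s.*
3. *$F$ has shapes $(k)$, $(1,k)$, $(2,k)$ for one $k$, and $F'$ has shape $(u,K,v)$, where some term of $u$ is at least 2.*

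## 3 Deciding unavoidability

### 3.1 One letter on each side

We build avoiders from left to right and record where the next entry may go. Such slots are familiar from the insertion encoding [1]. Their number is unbounded here, but a finite summary suffices.

**Proposition 6.** *Unavoidability is decidable for sets of patterns of shape $(1,K,1)$.*

*Proof.* Consider a real sequence of length at least $K$ that avoids $F$. Its last $K$ entries form the *window*, and the others are *old*. The entries cut the real line into *slots*. A slot is *closed* if appending an entry in it creates an occurrence of a member of $F$, and *open* otherwise.

The window alone cuts the line into $K+1$ *gaps*. Each gap is described by the word that lists its slots as open or closed. It contains an old entry exactly when that word has more than one letter. Appending an entry changes these words in three steps.

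- **Split.** An open slot is divided into two open slots, which divides its gap into a left and a right part.
- **Merge.** The earliest window entry becomes old, and the two gaps next to it are concatenated.
- **Close.** Consider each pattern $x\text{-}w\text{-}y$ of $F$ whose middle block is ordered like the new window. Let $g$ and $h$ be the gaps in which it places $x$ and $y$. If $g\ne h$ and $g$ has more than one slot, all slots of $h$ close. If $g=h$, all slots of $g$ close except the first (when $x<y$) or the last (when $y<x$).

The *summary* of a gap is the set of those properties below that it has:

- **single**: it has exactly one slot;
- **first**: its first slot is open;
- **last**: its last slot is open;
- **some**: it has an open slot.

Merge and Close act on summaries by maps that are monotone for inclusion. A merged gap is not single, inherits *first* from the left and *last* from the right, and has *some* if either part does. Closing all slots removes *first*, *last* and *some*, and happens only when $g$ lacks *single*. After closing all slots but the first, a gap has *some* exactly if it had *first*, and has *last* exactly if it had *single* and *first*. The remaining case is symmetric.

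We define Split on a summary $\theta$ containing *some* by the following choices. The left part is either *short*, with all four properties, or has the summary $\{\text{last},\text{some}\}\cup(\theta\cap\{\text{first}\})$. It may be short only if *first* is in $\theta$. The right part is treated symmetrically. Both parts may be short only if *single* is in $\theta$.

This defines a finite graph whose vertices consist of the relative order of the window and $K+1$ summaries. A vertex is initial if all its summaries are full. Every avoider of length $K+t$ yields a path of length $t$ from an initial vertex, since every actual split is one of the listed choices.

Conversely, we realize any such path while keeping each actual summary a superset of the one on the path. To realize a split, use the first slot if the left part is to be short, the last slot if the right part is to be short, and any open slot otherwise. Both parts then have at least the prescribed properties. Merge and Close preserve the inclusions by monotonicity.

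Hence $F$ is avoidable exactly when a cycle is reachable from an initial vertex. ∎

Together with Lemma 5(1), this proves the decidable half of Theorem 1.

### 3.2 Periodic avoiders

A linear order $\prec$ on $\mathbb Z$ can be read as a bi-infinite permutation, so it makes sense for it to avoid $F$. Call it *periodic* if it is invariant under a nonzero translation and definable in Presburger arithmetic. Whether a given formula defines a linear order that avoids $F$ is expressed by a Presburger sentence, and is therefore decidable. So the sets $F$ with a periodic avoider are recursively enumerable, and Theorem 3 follows from the next statement.

**Proposition 7.** *If an avoidable finite set $F$ contains a layered and a colayered classical pattern, then a periodic order avoids $F$.*

*Proof.* By a theorem of Vatter [14], there is an $m$ such that every permutation avoiding these two patterns is a union of $m$ monotone subsequences. Use $m$ colours declared increasing and $m$ declared decreasing. Consider the pairs $(\prec,\chi)$ in which $\prec$ is an order on $\mathbb Z$ avoiding $F$, and $\chi$ is a colouring whose classes are monotone as declared. They form a compact, translation-invariant space, which is nonempty by König's lemma.

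By Birkhoff's recurrence theorem, this space has a uniformly recurrent point $(\prec,\chi)$. That is, every finite coloured factor has a copy inside every long enough interval.

*Claim. There is a $D\ge2$ such that, for $j-i\ge D$, whether $i\prec j$ depends only on $(\chi(i),\chi(j))$.*

Fix colours $c$ and $d$. There is nothing to prove if one class lies entirely below the other. Otherwise there are points $x,x'$ of colour $c$ and $y,y'$ of colour $d$ with $x\prec y$ and $y'\prec x'$.

If $c$ is increasing and $d$ is decreasing, replace $(x,y)$ by a copy to the right of $x'$ and $y'$. Then $x'\prec x\prec y\prec y'$, a contradiction. The opposite case is symmetric, so $c$ and $d$ have the same direction.

Let $i$ have colour $c$, and let $j$, far to its right, have colour $d$. If both colours are increasing, a copy of $(x,y)$ between $i$ and $j$ gives $i\prec j$. If both are decreasing, a copy of $(x',y')$ gives $j\prec i$. This proves the claim.

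Let $r\ge3$ bound the lengths of the patterns in $F$, and put $K=rD$. Choose $p\ge K$ such that $[0,K)$ and $[p,p+K)$ carry the same coloured factor. Let $\chi'$ be the $p$-periodic colouring that agrees with $\chi$ on $[0,p)$. Define a comparison $\prec'$ between $i<j$ as follows.

- If $j-i<D$, translate both by a multiple of $p$ so that $i\in[0,p)$, and use $\prec$.
- Otherwise, apply the rule of the claim to $(\chi'(i),\chi'(j))$.

The two structures agree on $[0,p+K)$. So every interval of length $K$ in $(\prec',\chi')$ has a copy in $(\prec,\chi)$.

Take any set of at most $r$ integers, and cut it into clusters wherever two successive members are at distance at least $D$. Each cluster fits in an interval of length $K$. By recurrence, we can copy the clusters into $(\prec,\chi)$ in the same left-to-right order and at distance at least $D$ from each other. This preserves adjacency and, by the claim, all comparisons. Hence $\prec'$ is transitive and avoids $F$. It is periodic by construction. ∎

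## 4 Undecidability

### 4.1 Two-stack machines

A *two-stack machine* has finitely many states and transitions. Each transition has a source state and a target state, and pushes or pops a specified symbol $\gamma\in\{1,2\}$ on a specified stack $i\in\{1,2\}$. A *run* is a sequence $\delta_1\cdots\delta_n$ of transitions that can be executed from some state and some infinite stack contents. The machine is *immortal* if it has arbitrarily long runs.

An interval $(r,t]$ is *$i$-balanced* if the operations on stack $i$ among $\delta_{r+1},\dots,\delta_t$ form a well-bracketed word, ignoring symbols. A push $\delta_r$ and a later pop $\delta_t$ on stack $i$ are *matched* if $(r,t-1]$ is $i$-balanced. A sequence of transitions is a run exactly when successive states agree and matched operations carry the same symbol. Indeed, the initial contents can be chosen to suit the unmatched pops.

The following form of Hooper's theorem is derived in Appendix B.

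**Lemma 8.** *Immortality of two-stack machines is undecidable.*

### 4.2 Frames

A *format* is a set $\Phi$ of permutations of length $2\ell$, in each of which the entries at positions $1$ and $\ell+1$ are the two smallest. A *$\Phi$-sequence* is a concatenation of at least two *frames* of $\ell$ entries, in which any two successive frames form a member of $\Phi$.

Let $C_\Phi$ be the set of consecutive patterns of length $2\ell$ that are not factors of any $\Phi$-sequence. It is computable, since such a factor meets at most three frames. The next lemma is proved in Appendix C.

**Lemma 9 (Framing).**

1. *A $\Phi$-sequence avoids $C_\Phi$, and each of its factors that belongs to $\Phi$ consists of two frames.*
2. *An avoider of $C_\Phi$ of length at least $3\ell$ becomes a $\Phi$-sequence after deleting fewer than $\ell$ entries at each end.*

We will impose *rules*: conditions on the relative order of two successive frames and at most two earlier entries. By Lemma 9(1), a $\Phi$-sequence obeys a rule exactly when it avoids the finitely many patterns that end with a block in $\Phi$ and display a violation. Conditions on intervals are always read as inequalities between their endpoints.

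**The common skeleton.** Fix a machine $M$ with transitions numbered $1,\dots,d$, and an integer $h$. In both reductions, frame $t$ consists of the following, in order:

- one entry, the *anchor*;
- a *code* of $d+1$ entries, increasing except that its $j$-th and $(j+1)$-th entries are exchanged, which names transition number $j$ as $\delta_t$;
- for each $g\in\{1,\dots,h\}$, the lower and upper *delimiters* of an open interval $B_g(t)$, called a *band*;
- a *payload* of fixed length.

Frames $t-1$ and $t$ form a member of $\Phi$ when all of the following hold:

- their anchors are the two smallest entries;
- each frame has the form above, with pairwise disjoint bands;
- $\delta_t$ starts in the state where $\delta_{t-1}$ ends;
- the payload conditions of the reduction are satisfied.

Both reductions use the following rule.

> **(R0)** An entry that precedes frame $t$ and lies in $B_g(t-1)$ also lies in $B_g(t)$.

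Thus an entry placed in a band of its own frame stays in that band.

**The standard sequence of a run.** Let $\delta_1\cdots\delta_n$ be a run with $n\ge2$. *Time $t$* is the moment after $\delta_t$. The *cells* of the run are the top $n+2$ positions of each initial stack, together with one new cell for each push. Number them $1,\dots,N$: first the initial cells, from bottom to top in each stack, and then the pushed cells in order of creation.

Numbers increase from bottom to top in each stack. A popped cell never returns, and the cell just below a given cell never changes.

We take entries in $\mathbb Z^3$, ordered lexicographically, and fix $K>N+2n$. Frame $t$ has:

- the anchor $(-2,t,0)$;
- the code entries $(-1,t,j)$ for $1\le j\le d+1$, arranged to name $\delta_t$;
- the delimiters $(g,-K,t)$ and $(g,K,-t)$ for band $g$.

The $j$-th payload entry is either *idle*, with value $(0,j,t)$, or has the form $(g,e,e')$ with $1\le g\le h$ and $|e|<K$.

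Bands shrink over time. So an entry of frames $1,\dots,t$ lies in $B_g(t)$ exactly when it is a payload entry with first coordinate $g$. The skeleton conditions and (R0) therefore hold.

### 4.3 A block of two letters

We represent a cell by an interval, whose band gives its symbol. Two adjacent entries record a link from a cell to the one below it.

**Proposition 10.** *From $M$ one can compute a finite set $F_M$ of patterns of shapes $(k)$, $(1,k)$ and $(2,k)$, for one $k$, that is avoidable if and only if $M$ is immortal.*

*Proof.* Take $h=2$, one band for each symbol. The payload lists, for $i=1,2$, six entries
$$a_i^-,\ p_i^-,\ *,\ a_i^+,\ p_i^+,\ *,$$
where the entries $*$ have no role. In each frame, $A_i=[a_i^-,a_i^+]$ and $P_i=[p_i^-,p_i^+]$ must be nonempty intervals, each inside a band. If $\delta_t$ acts on stack $i$ with symbol $\gamma$, we also require:

- for the other stack $j$, that $A_j(t-1)\subseteq A_j(t)$;
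- for a push, that $A_i(t-1)\subseteq P_i(t)$ and $A_i(t)\subseteq B_\gamma(t)$;
- for a pop, that $P_i(t-1)\subseteq A_i(t)$ and $A_i(t-1)\subseteq B_\gamma(t-1)$.

The set $F_M$ consists of $C_\Phi$ and the patterns enforcing (R0) and the following rule on frames $t$ and $t+1$.

> **(Link)** Let $xy$ be two adjacent entries before frame $t$. If $x\in A_i(t)$ and $y$ lies in a band of frame $t$, then $y\in P_i(t)$.

*From avoiders to runs.* By Lemma 9, long avoiders yield long $\Phi$-sequences obeying the rules. Take one with $n$ frames. Applying (R0) and (Link) to the pairs $a_i^-p_i^-$ and $a_i^+p_i^+$ of frame $s$ gives
$$A_i(s)\subseteq A_i(t)\ \Longrightarrow\ P_i(s)\subseteq P_i(t)\qquad(s\le t<n).\tag{1}$$

We show by induction on $t-r$ that $A_i(r)\subseteq A_i(t)$ whenever $1\le r\le t\le n$ and $(r,t]$ is $i$-balanced. This is immediate if $r=t$, or if $\delta_t$ acts on the other stack. Otherwise $\delta_t$ is a pop matched with a push $\delta_s$, where $r<s<t$. Both $(r,s-1]$ and $(s,t-1]$ are $i$-balanced. The induction hypothesis and (1) give
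$$A_i(r)\subseteq A_i(s-1)\subseteq P_i(s)\subseteq P_i(t-1)\subseteq A_i(t).$$

Now let $\delta_r$, with $r\ge2$, push $\gamma$, and let the matched transition $\delta_t$ pop $\gamma'$. The entry $a_i^-(r)$ lies in $B_\gamma(t-1)$ by (R0). It also lies in $A_i(t-1)\subseteq B_{\gamma'}(t-1)$. Bands are disjoint, so $\gamma=\gamma'$. Hence $\delta_2\cdots\delta_n$ is a run.

*From runs to avoiders.* Suppose that at time $t$ the top cell of stack $i$ is $c$, with symbol $\gamma$, and the cell below it is $c'$, with symbol $\gamma'$. Complete the standard sequence with
$$a_i^\pm(t)=(\gamma,c,\pm t),\qquad p_i^\pm(t)=(\gamma',c',\pm t),$$
and make the entries $*$ idle. The payload conditions hold, because the interval of each cell grows with time.

To check (Link), let $x\in A_i(t)$ precede frame $t$. Then $x$ is a payload entry naming the cell $c$ at some time $r<t$. If $x=p_i^\pm(r)$, the next entry is idle and lies in no band. If $x=a_i^\pm(r)$, the next entry is $(\gamma',c',\pm r)$, which lies in $P_i(t)$. So the standard sequence avoids $F_M$. ∎

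### 4.4 Two isolated letters

Without adjacency we cannot record links. Instead, each push leaves a marker below a descending pointer. One rule forces the pointer to have passed the marker by the time of the matching pop. Another prevents it from passing the marker too early.

**Proposition 11.** *From $M$ one can compute a finite set of patterns of shapes $(k)$, $(1,k)$ and $(1,1,k)$, for one $k$, that is avoidable if and only if $M$ is immortal.*

*Proof.* Take six bands, indexed by the pairs $i\gamma$ with $i\in\{1,2\}$ and $\gamma\in\{0,1,2\}$. The payload consists of a *pointer* $z_g\in B_g$ for each band $g$, followed by two entries $b$ and $m$. We require:

- $z_g(t)<z_g(t-1)$ for every $g$, except for $g=i0$ when $\delta_t$ pushes on stack $i$;
- if $\delta_t$ pushes $\gamma$ on stack $i$, then
$$b(t)\in B_{i0}(t),\quad b(t)<z_{i0}(t-1),\qquad m(t)\in B_{i\gamma}(t),\quad m(t)<z_{i\gamma}(t).$$

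For $\gamma\in\{1,2\}$, let $S_{i\gamma}(t)$ be the open interval between $z_{i\gamma}(t)$ and $z_{i\gamma}(t-1)$. We forbid $C_\Phi$ and the violations of (R0) and of the two rules below. In these rules, *old* means preceding frame $t$.

> **(R1)** If $\delta_t$ pops $\gamma$ from stack $i$, then $S_{i\gamma}(t)$ contains at most one old entry. Otherwise it contains none.
>
> **(R2)** Suppose that $\delta_t$ pops from stack $i$, and that $x\in B_{i0}(t)$ is an old entry with $x\ge z_{i0}(t-1)$. Then for each $\gamma\in\{0,1,2\}$, every old entry $y\in B_{i\gamma}(t)$ that comes after $x$ satisfies $y>z_{i\gamma}(t)$.

A violation involves frames $t-1$ and $t$ and at most two earlier entries, so the shapes are as stated.

*From avoiders to runs.* Take a $\Phi$-sequence with $n$ frames that obeys the rules. We first show that
$$z_{i0}(t)\le z_{i0}(r)\quad\text{whenever }1\le r\le t\le n\text{ and }(r,t]\text{ is }i\text{-balanced}.\tag{2}$$
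We use induction on $t-r$. As before, the only case to consider is that of a pop $\delta_t$ matched with a push $\delta_s$, where $r<s<t$. By induction, $z_{i0}(s)\ge z_{i0}(t-1)$. By (R0), rule (R2) applies to $x=z_{i0}(s)$ and $y=b(s)$. Therefore
$$z_{i0}(t)<b(s)<z_{i0}(s-1)\le z_{i0}(r).$$

Next let $\delta_r$, with $r\ge2$, push $\gamma$ on stack $i$, and let $\delta_t$ be matched with it. We show by induction on $t-r$ that $m(r)\in S_{i\gamma}(t)$ and that $\delta_t$ pops $\gamma$.

By (2) and (R0), rule (R2) applies to $x=z_{i0}(r)$ and $y=m(r)$. Hence
$$z_{i\gamma}(t)<m(r)<z_{i\gamma}(r).$$
So $m(r)\in S_{i\gamma}(s)$ for some $s$ with $r<s\le t$. By (R1), $\delta_s$ pops $\gamma$ from stack $i$.

Suppose $s<t$. Then $\delta_s$ is matched with a push $\delta_{r'}$, where $r<r'<s$. By induction, this push has symbol $\gamma$ and $m(r')\in S_{i\gamma}(s)$. That interval then contains two old entries, contradicting (R1). Thus $s=t$, and $\delta_2\cdots\delta_n$ is a run.

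*From runs to avoiders.* Let $c$ and $c'$ be the top two cells of stack $i$ at time $t$, with $c$ on top. Put
$$z_{i0}(t)=(i0,c,-t),\qquad z_{i\gamma}(t)=(i\gamma,-t,0)\quad(\gamma=1,2).$$
If $\delta_t$ pushes $\gamma$ on stack $i$, let $e(t)$ be the time of the matching pop, or $n+t$ if there is none. Put
$$b(t)=(i0,c',-t),\qquad m(t)=(i\gamma,-e(t),1).$$
If $\delta_t$ is a pop, $b(t)$ and $m(t)$ are idle. The payload conditions hold.

The only possible entry in $S_{i\gamma}(t)$ is a marker $m(r)$ with $e(r)=t$. There is at most one, and it exists only if $\delta_t$ pops $\gamma$ from stack $i$. This gives (R1).

For (R2), let $\delta_t$ pop the cell $c$, and let $c'$ be the cell below it. Suppose $x$ belongs to frame $r$. It names a cell numbered at least $c$, so $c$ already exists at time $r$. Hence $c$ is on the stack at all times from $r$ to $t-1$. Let $y$ belong to frame $s$, with $r\le s<t$. There are three cases.

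- If $y$ is $z_{i0}(s)$ or $b(s)$, it names a cell numbered at least $c'$. Hence $y>(i0,c',-t)=z_{i0}(t)$.
- If $y=z_{i\gamma}(s)$ with $\gamma\ne0$, then $y>z_{i\gamma}(t)$.
- If $y=m(s)$, the cell pushed at time $s$ is $c$ or lies above $c$. Hence $e(s)\le t$, and $y>z_{i\gamma}(t)$.

So the standard sequence is an avoider. ∎

*Proof of Theorem 1.* The decidable cases were settled in Section 3.1. Suppose $|u|\ge2$. If all terms of $u$ are 1, combine Lemma 8, Proposition 11 and Lemma 5(2). Otherwise combine Lemma 8, Proposition 10 and Lemma 5(3). The case $|v|\ge2$ follows by reading permutations and patterns from right to left. ∎

### 4.5 Classical and consecutive patterns

We first observe that the avoiders built in Proposition 10 all omit one classical pattern.

**Lemma 12.** *There is a classical pattern $\sigma$, independent of $M$, that is avoided by all the standard sequences of Proposition 10.*

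*Proof.* Let $\tau$ be obtained from $4123$ by replacing each entry with a copy of $132$:
$$\tau=10\ 12\ 11\ \ 1\ 3\ 2\ \ 4\ 6\ 5\ \ 7\ 9\ 8.$$
Give all code entries one colour. Colour every other entry by its place among the non-code entries of its frame, together with its first coordinate. This uses at most 26 colours. We claim that each colour class avoids $\tau$ as a classical pattern.

The code entries avoid $321$, which $\tau$ contains. The classes of anchors, delimiters and idle entries are monotone.

Any remaining class consists of entries $(\gamma,c_t,\varepsilon t)$, where $\gamma$ and the sign $\varepsilon$ are fixed, and $c_t$ is one of the top two cells of a fixed stack at time $t$. Entries naming the same cell form a monotone subsequence and an interval of values.

Suppose this class contains $\tau$, and take the largest entry of each copy of $132$. These four entries name different cells. Otherwise an entire copy of $132$ would name one cell. So there are times $r<s<t<t'$ with
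$$c_s<c_t<c_{t'}<c_r.$$
The cells $c_t$ and $c_{t'}$ exist by time $r$ and are still present after time $s$. At time $s$, both therefore lie above $c_s$. This is a contradiction, and the claim follows.

We finish with a standard Ramsey argument (compare [9]). Let $\tau_1=\tau$, and obtain $\tau_{j+1}$ by replacing each entry of $\tau$ with a copy of $\tau_j$. Every $j$-colouring of $\tau_j$ contains a monochromatic $\tau$. Indeed, either some copy of $\tau_{j-1}$ misses the last colour and induction applies, or we pick an entry of that colour in each copy. Take $\sigma=\tau_{26}$. ∎

A copy of $\sigma$ can now serve to recognize auxiliary entries. These in turn make adjacency visible to classical patterns.

**Lemma 13.** *For every classical pattern $\sigma$ there is a finite set $C$ of consecutive patterns with the following property. From any finite set $F$ of patterns one can compute a finite set $B$ of classical patterns such that*
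$$F\cup\{\sigma\}\text{ avoidable}\ \Longrightarrow\ B\cup C\text{ avoidable}\ \Longrightarrow\ F\text{ avoidable}.$$

*Proof.* Put $\ell=|\sigma|+3$. The *expansion* of a permutation $x_1\cdots x_n$ has the frames $x_i\,o_i\,\sigma_i\,c_i$, where $\sigma_i$ is a copy of $\sigma$. The new entries, called *upper*, exceed all the $x_i$ and are ordered by
$$c_1<\sigma_1<c_2<o_1<\sigma_2<c_3<o_2<\cdots<\sigma_n<o_n.$$
Two successive frames form one of two permutations, depending on the order of $x_i$ and $x_{i+1}$. Let $\Psi$ be the format consisting of these two, and let $C=C_\Psi$.

Let $p\in F$ have $m$ letters. A *certificate* for $p$ consists of a classical occurrence of $\sigma$ and of subsequences $W_1,\dots,W_m$, each with $2\ell-1$ entries, such that:

1. the first entry of each $W_j$ exceeds its last entry, which exceeds the whole occurrence of $\sigma$;
2. the $\ell$-th entries of $W_1,\dots,W_m$ appear in this order and are ordered like $p$;
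3. if letters $j$ and $j+1$ of $p$ share a block, then $W_{j+1}$ starts at the $(\ell+1)$-th entry of $W_j$.

Certificates have bounded size and involve no adjacency. So we can compute a finite set $B$ of classical patterns whose avoiders are exactly the sequences with no certificate for any $p\in F$.

*First implication.* Let $\pi$ avoid $F\cup\{\sigma\}$. Its expansion avoids $C$. Suppose that it has a certificate. The occurrence of $\sigma$ must use an upper entry, so both ends of each $W_j$ are upper.

Group the upper entries as $V_i=\sigma_i\cup\{c_{i+1},o_i\}$, omitting the entries that do not exist when $i=0$ or $i=n$. The values of these groups increase with $i$, and $V_i$ lies in the factor from $o_i$ to $c_{i+1}$. Hence an inversion between upper entries spans at most $2\ell-1$ positions, with equality only for the pairs $(o_i,c_{i+1})$.

Each $W_j$ is therefore the whole factor from some $o_i$ to $c_{i+1}$. Its $\ell$-th entry is $x_{i+1}$, and its $(\ell+1)$-th entry is $o_{i+1}$. Conditions 2 and 3 now give an occurrence of $p$ in $\pi$, a contradiction.

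*Second implication.* By Lemma 9, there are arbitrarily long $\Psi$-sequences that avoid $B$. In such a sequence, $\sigma_1<c_2<c_3<\cdots$ and $c_{i+1}<o_i$ for all $i$. Suppose that $x_2\cdots x_n$ contains some $p\in F$. For each entry $x_{i+1}$ of the occurrence, take the factor from $o_i$ to $c_{i+1}$. Together with $\sigma_1$, these factors form a certificate, a contradiction. So $x_2\cdots x_n$ avoids $F$. ∎

*Proof of Theorem 2.* Take $\sigma$ from Lemma 12 and $C$ from Lemma 13. Given $M$, compute $B$ from $F_M$. If $M$ is immortal, then $F_M\cup\{\sigma\}$ is avoidable, and so is $B\cup C$. If $B\cup C$ is avoidable, then so is $F_M$, and $M$ is immortal. Lemma 8 concludes. ∎

**Corollary 14.** *No computable function of $F$ bounds the length of the avoiders of every unavoidable finite set $F$. Moreover, some avoidable finite set has no periodic avoider. Both statements hold for sets containing only classical and consecutive patterns.*

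*Proof.* A computable bound would reduce the problem of Theorem 2 to a finite search. If every avoidable set of this kind had a periodic avoider, both its positive and its negative instances would be recursively enumerable. ∎

## 5 Conclusion and discussion

The Erdős–Szekeres criterion has no effective extension to vincular patterns. With one long block, undecidability begins as soon as two letters lie on the same side of it. Periodic avoiders account for all avoidable sets that contain a monotone classical pattern, but not for all avoidable sets.

Two questions remain. First, our reductions use blocks whose length grows with the machine, except in Theorem 2, where the length is fixed but very large. We do not know the status of the problem when every block has at most two letters. Second, Theorem 3 and Lemma 12 show that adding a fixed classical pattern $\sigma$ to every input makes the problem decidable for some $\sigma$ and leaves it undecidable for others. It would be interesting to determine exactly which patterns fall on each side.

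## References

1. M. H. Albert, S. Linton and N. Ruškuc. The insertion encoding of permutations. *Electron. J. Combin.* 12, 2005.
2. E. Babson and E. Steingrímsson. Generalized permutation patterns and a classification of the Mahonian statistics. *Sém. Lothar. Combin.* 44, 2000.
3. S. Braunfeld. The undecidability of joint embedding for 3-dimensional permutation classes. arXiv:2002.11494.
4. R. Brignall, N. Ruškuc and V. Vatter. Simple permutations: decidability and unavoidable substructures. *Theoret. Comput. Sci.* 391, 2008.
5. A. Burstein and S. Kitaev. On unavoidable sets of word patterns. *SIAM J. Discrete Math.* 19, 2005.
6. P. Erdős and G. Szekeres. A combinatorial problem in geometry. *Compositio Math.* 2, 1935.
7. S. Garrabrant and I. Pak. Permutation patterns are hard to count. In *SODA*, 2016.
8. P. K. Hooper. The undecidability of the Turing machine immortality problem. *J. Symbolic Logic* 31, 1966.
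9. V. Jelínek and P. Valtr. Splittings and Ramsey properties of permutation classes. arXiv:1307.0027.
10. J. Kari. The tiling problem revisited. In *Machines, Computations, and Universality*, 2007.
11. R. Li. Vincular pattern avoidance on cyclic permutations. arXiv:2107.12353.
12. A. Marikov. The polyomino inclusion problem is undecidable. arXiv:2612.24925.
13. M. McDevitt and N. Ruškuc. Atomicity and well quasi-order for consecutive orderings on words and permutations. arXiv:2003.10743.
14. V. Vatter. An Erdős–Hajnal analogue for permutation classes. arXiv:1511.01076.

## A Proof of Lemma 5

Let $s$ be the target shape. Let $F'$ consist of the patterns of shape $s$ that contain an occurrence of a member of $F$, with each block of that occurrence inside one of their own blocks. Every avoider of $F$ avoids $F'$.

For the converse, it suffices to show that an occurrence of a member of $F$, far enough from both ends of a sequence, extends to blocks of shape $s$. Deleting a bounded number of entries at both ends of an avoider of $F'$ then gives an avoider of $F$.

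1. Let $K$ be the largest $k$. Extend the main block to the right until it has length $K$. Keep the isolated letters that remain outside it. If one is missing on either side, add the entry next to the block.

2. Let $K=k$. Add the missing isolated letters just before the occurrence, and the blocks of $v$ just after it.

3. Let $K=k+|u|+1$. An occurrence of shape $(k)$ or $(1,k)$ extends to the left to one of shape $(2,k)$, so consider an occurrence $xy\text{-}w$. Suppose at least $|u|$ entries separate $y$ from $w$. Place the blocks of $u$ on $|u|$ successive positions so that one block contains $xy$, and start the main block at $w$. Otherwise the factor from $x$ to the end of $w$ has length at most $K$. Start the main block at $x$, and place the blocks of $u$ just before it. In both cases, place the blocks of $v$ just after the main block. ∎

## B Proof of Lemma 8

Hooper [8] proved that the following is undecidable: does a given deterministic Turing machine run forever from some state and some tape, where infinitely many squares may be nonblank? By compactness, this holds exactly when the machine has arbitrarily long computations from arbitrary configurations.

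Encode tape symbols by words of one fixed length over $\{1,2\}$. Keep the tape to the left of the head on stack 1, and the rest on stack 2. Simulate each step by a bounded sequence of pops and pushes, using auxiliary states that form no cycle. The simulation stops if it pops a word that encodes no symbol.

Every computation gives a run at least as long. Conversely, every long run reaches a non-auxiliary state within a bounded number of transitions. From then on it simulates a computation from some tape. Hence the two-stack machine is immortal exactly when the Turing machine has an infinite computation. ∎

## C Proof of Lemma 9

Any $\ell$ successive entries of a $\Phi$-sequence lie within two successive frames. They include exactly one entry that begins a frame, and this entry is their minimum.

1. A $\Phi$-sequence avoids $C_\Phi$ by definition. A member of $\Phi$ begins with the minimum of its first $\ell$ entries. A factor that belongs to $\Phi$ therefore starts at the beginning of a frame.

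2. Let $\pi$ avoid $C_\Phi$. Each of its factors of length $2\ell$ is ordered like a factor of a $\Phi$-sequence. Within it, the minima of the factors of length $\ell$ therefore occupy positions that are congruent modulo $\ell$. Since these factors overlap, the same holds throughout $\pi$.

   Cut $\pi$ before each position of this residue class, and discard the incomplete pieces at the ends. At least two complete pieces remain. Any two successive ones are ordered like a factor of a $\Phi$-sequence, and begin with the minimum of their first $\ell$ entries. That factor consists of two frames, so the two pieces form a member of $\Phi$. ∎
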